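# A short proof of the limit theorems for affine Markov walks conditioned to stay positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grama, Lauvergnat and Le Page constructed a positive harmonic function for the killed partial sums of the recursion $X_n=a_nX_{n-1}+b_n$. They also found the tail of the exit time from the half-line and proved a conditional Rayleigh limit law. We derive these results, under the same hypotheses and with sharper bounds, from one estimate: Lindeberg's proof of the central limit theorem, run up to a stopping time. No strong approximation, invariance principle or spectral theory is used.

## 1. Statement and background

Let $(a_n,b_n)_{n\ge1}$ be independent copies of a real random pair $(a,b)$. For $x,y\in\mathbb R$ put
$$X_0=x,\qquad X_n=a_nX_{n-1}+b_n,\qquad S_n=X_1+\dots+X_n,$$
$$Y_n=y+S_n,\qquad \tau=\min\{n\ge1: Y_n\le0\},$$
with $S_0=0$. We suppress $x$ and $y$ in the notation. Throughout we assume Condition 1 of [GLL1]:

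**(H)** For some $\alpha>2$, $\mathbb E|a|^\alpha<1$ and $\mathbb E|b|^\alpha<\infty$. Moreover $\mathbb Eb=0$ and $\mathbb P(b\ne0)>0$.

Set $p=\min(\alpha,3)$ and
$$m=\mathbb Ea,\qquad \rho=\frac m{1-m},\qquad \sigma^2=\frac{\mathbb Eb^2}{1-\mathbb Ea^2}\cdot\frac{1+m}{1-m}>0,\qquad M_n=S_n+\rho(X_n-x).$$
The theorems of [GLL1] also assume one of the following two conditions. We need them only for strict positivity.

**(P1)** $m\ge0$, and $\mathbb P(ax+b>-y)>0$ for all $x\in\mathbb R$, $y>0$.

**(P2)** For all $x\in\mathbb R$, $y>0$ there is $p_0\in(2,\alpha)$ such that, for every $c>0$, some $n\ge1$ satisfies $\mathbb P\big(Y_n\ge c(1+|X_n|^{p_0}),\ \tau>n\big)>0$.

**Theorem.** *Assume (H). There is a constant $C$ such that the following holds for all $x,y\in\mathbb R$.*

**(i)** *For all $n\ge1$,*
$$\sqrt n\,\mathbb P(\tau>n)\le C(1+|x|+y^+),\qquad \mathbb E|M_\tau|\le C(1+|x|+y^+).$$

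**(ii)** *The function $V(x,y)=-\mathbb EM_\tau$ is non-negative, non-decreasing in $y$, and harmonic:*
$$V(x,y)=\mathbb E[V(X_1,Y_1);\tau>1].$$
*For $y\ge0$ it satisfies $|V(x,y)-y|\le C(1+|x|+y^{2/p})$.*

**(iii)** *For every $t\ge0$,*
$$\lim_{n\to\infty}\sigma\sqrt n\;\mathbb P\big(Y_n>t\sigma\sqrt n,\ \tau>n\big)=\sqrt{2/\pi}\;V(x,y)\,e^{-t^2/2}.$$

**(iv)** *Under (P1) or (P2), $V(x,y)>0$ if $y>0$, and also if $y\le0$ and $\mathbb P(\tau>1)>0$.*

At the points described in (iv), part (iii) says that
$$\mathbb P(\tau>n)\sim\frac{2V(x,y)}{\sigma\sqrt{2\pi n}},\qquad \mathbb P\Big(\frac{Y_n}{\sigma\sqrt n}\le t\ \Big|\ \tau>n\Big)\to1-e^{-t^2/2}.$$
Since $2/p<1$, part (ii) gives $|V(x,y)-y|\le\delta y+C_\delta(1+|x|)$ for all $\delta,y>0$, and $V(x,y)/y\to1$ as $y\to\infty$. Summing tails gives $\mathbb E\tau^\gamma\le C_\gamma(1+|x|+y^+)$ for $0<\gamma<1/2$, and $\mathbb E\tau^{1/2}=\infty$ wherever $V>0$.

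The Theorem therefore contains all the main results of [GLL1]: Theorems 2.1, 2.2, 2.4, 2.5 and Corollary 2.3 of the arXiv version.

### Previous proofs

The proof in [GLL1] follows the scheme of Denisov and Wachtel [DW1]. It constructs $V$ by a recursion between the time scales $n$ and $n^{1-\varepsilon}$, with different arguments for $m\ge0$ and $m<0$. It then waits until the walk reaches height $n^{1/2-\varepsilon}$, controls the position at that time, and couples the rest of the path with Brownian motion. The coupling is a strong approximation theorem that requires a spectral gap on a suitable Banach space.

In [GLL2] the same scheme is extended to general chains with a spectral gap. For affine walks, under additional non-degeneracy assumptions, it yields bounds of order $|x|^{1+\varepsilon}$ in the initial state. It also gives rates of convergence, which we do not consider.

Simpler methods have since been found for related models.

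- Denisov, Sakhanenko and Wachtel [DSW] treat independent increments by means of the functional central limit theorem.
- Denisov and Zhang [DZ] avoid strong approximation for a class of Markov chains. They use a specially constructed supermartingale, the functional central limit theorem and large deviation bounds for martingales. They assume uniformly dominated increments with constant conditional variance, and both assumptions fail for general affine walks. The notes [DW2] are a recent account of this method in one dimension.
- Denisov, Tarasov and Wachtel [DTW] use a generalised reflection principle, together with smoothing and local estimates, for i.i.d. increments with a third moment.

I know of no earlier proof for affine walks that avoids strong approximation.

### What is new

The main contribution is the proof. One Taylor expansion (Lemma 2) is applied to three kinds of test function:

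- the cosine gives the a priori bounds, and hence $V$;
- odd functions give the Rayleigh law;
- a Gaussian bump shows that no mass is lost at the origin.

There is no recursion over scales, entrance time or auxiliary supermartingale, and no limit theorem is quoted. The sign of $m$ matters only in (iv). As a by-product, the bounds in (i) and (ii) are linear in $|x|$.

The ingredients are classical. The martingale $M$ is Gordin's [G], as in [GLL1]. Lemma 2 combines Lindeberg's method [Li] with a corrector, as in the perturbed test function method [PSV]. The tail splitting in Lemma 3 is the one behind Lenglart's inequality [Le]. Odd test functions are a smooth form of the reflection principle; compare [DTW]. Relating tails to the mean of a stopped martingale is in the spirit of Novikov [N]. The short argument for (iv) follows [GLL1].

## 2. A stopped Lindeberg estimate

Stopping times refer to the filtration $\mathcal F_n=\sigma(a_k,b_k:k\le n)$. Constants, written $C$, may change from line to line. They depend only on $p$, the law of $(a,b)$, and the test function $f$ when there is one. By (H), $\|a\|_p<1$, so $|m|<1$ and $\mathbb Ea^2<1$.

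For a bounded stopping time $T\ge1$ write
$$D_T=|x|^p+\mathbb ET\ \ge1 .$$

**Lemma 1.** $\ \mathbb E\sum_{k=0}^T|X_k|^p\le CD_T$.

*Proof.* Call the left side $A^p$. It is finite because $T$ is bounded. The pair $(a_k,b_k)$ is independent of $(X_{k-1},\mathbf 1_{\{k\le T\}})$. So Minkowski's inequality on $\Omega\times\{0,1,\dots\}$, applied to the recursion, gives
$$A\le|x|+\|a\|_pA+\|b\|_p(\mathbb ET)^{1/p}.$$
Now use $\|a\|_p<1$. ∎

We need two sequences of martingale differences. The first is
$$\xi_{k+1}=M_{k+1}-M_k=\frac{X_{k+1}-mX_k}{1-m}=\frac{(a_{k+1}-m)X_k+b_{k+1}}{1-m}.$$
Its conditional variance is $v(X_k)$, where
$$v(x)=\frac{\operatorname{Var}(a)\,x^2+2\,\mathbb E(ab)\,x+\mathbb Eb^2}{(1-m)^2}.$$
For a polynomial $g(x)=g_2x^2+g_1x$ we have
$$g(x)-\mathbb Eg(ax+b)=g_2(1-\mathbb Ea^2)x^2+\big(g_1(1-m)-2g_2\mathbb E(ab)\big)x-g_2\mathbb Eb^2 .$$
Choose $g_2$, and then $g_1$, so that the coefficients of $x^2$ and $x$ agree with those of $v$. Then $(g_2+(1-m)^{-2})\,\mathbb Eb^2=\sigma^2$, so the right side equals $v(x)-\sigma^2$. Hence
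$$\eta_{k+1}=\xi_{k+1}^2-\sigma^2+g(X_{k+1})-g(X_k)$$
is also a martingale difference.

A *test function* is a smooth $f:\mathbb R\to\mathbb R$ that is bounded together with each of its derivatives. With $N$ standard normal, put
$$u(s,w)=\mathbb Ef\big(w+\sqrt{1-s}\,N\big),\qquad 0\le s\le1,\quad w\in\mathbb R.$$
Then $u(1,\cdot)=f$ and $u_s=-\frac12u_{ww}$, and each partial derivative of $u$ is bounded and continuous. From now on
$$\theta=\frac1{\sigma\sqrt n}.$$

**Lemma 2.** *For all $n\ge1$, all $x,z\in\mathbb R$ and all stopping times $1\le T\le n$,*
$$\Big|\,\mathbb E\,u\big(T/n,\ \theta(z+M_T)\big)-u(0,\theta z)\Big|\le C\,\frac{D_T^{2/p}}n .$$

*Proof.* Put
$$W_k=\big(k/n,\ \theta(z+M_k)\big),\qquad h_k=\tfrac12\theta^2u_{ww}(W_k),\qquad \delta_k=\frac{1+|X_k|+|X_{k+1}|}{\sqrt n}.$$
Since $u_s(W_k)/n=-\sigma^2h_k$, Taylor's formula reads
$$u(W_{k+1})-u(W_k)=\theta u_w(W_k)\,\xi_{k+1}+h_k(\xi_{k+1}^2-\sigma^2)+r_k ,$$
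where the remainder satisfies both
$$|r_k|\le C\big(n^{-1}+|\theta\xi_{k+1}|^2\big)\quad\text{and}\quad |r_k|\le C\big(n^{-2}+n^{-1}|\theta\xi_{k+1}|+|\theta\xi_{k+1}|^3\big).$$
We have $n^{-1/2}\le\delta_k$, $|\theta\xi_{k+1}|\le C\delta_k$ and $2<p\le3$. Therefore $|r_k|\le C\min(\delta_k^2,\delta_k^3)\le C\delta_k^p$. Likewise, since $u_{ww}$ is bounded and Lipschitz, $r_k'=g(X_{k+1})(h_{k+1}-h_k)$ satisfies
$$|r'_k|\le C\delta_k^2\min(1,\delta_k)\le C\delta_k^p .$$

The corrected process $U_k=u(W_k)+g(X_k)h_k$ has increments
$$U_{k+1}-U_k=\theta u_w(W_k)\,\xi_{k+1}+h_k\,\eta_{k+1}+r_k+r_k' .$$
The first two terms are martingale differences. Summing over $k<T$ and using Lemma 1, we get
$$|\mathbb EU_T-U_0|\le C\,\mathbb E\sum_{k<T}\delta_k^p\le Cn^{-p/2}D_T=C\lambda^{p/2},\qquad\text{where }\lambda=D_T^{2/p}/n .$$
Lemma 1 also gives $\mathbb EX_T^2\le(\mathbb E|X_T|^p)^{2/p}\le CD_T^{2/p}$. So removing the correction costs at most
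$$\mathbb E|g(X_T)h_T|+|g(x)h_0|\le C(1+x^2+\mathbb EX_T^2)/n\le C\lambda .$$
This proves the lemma if $\lambda\le1$. If $\lambda>1$, it holds because $u$ is bounded. ∎

## 3. A priori bounds and the harmonic function

Because $2/p<1$, we have $Cq^{2/p}\le q/2+C'$ for all $q\ge0$. Thus, for finite $q\ge0$,
$$q\le B+Cq^{2/p}\quad\Longrightarrow\quad q\le2B+2C'.\tag{1}$$

**Lemma 3.** *Let $T\ge1$ be a bounded stopping time and let $K=1+|x|+\mathbb E|M_T|$. Then*
$$\mathbb E(T\wedge n)\le CK\sqrt n\quad\text{for all }n\ge1,\qquad\text{and}\qquad \mathbb E|X_T|\le C(|x|+K^{2/p}).$$

*Proof.* Write $L_n=\mathbb E(T\wedge n)$. The first bound is trivial if $|x|>\sqrt n$, so suppose $|x|\le\sqrt n$. For $f=\cos$ we have $u(s,w)=e^{(s-1)/2}\cos w$, and so
$$u(s,w)-u(0,0)\ge e^{-1/2}(e^{s/2}-1)-(1-\cos w)\ge s/4-|w| .$$
Lemma 2, with $z=0$ and the stopping time $T\wedge n$, yields
$$\frac{L_n}{4n}\le\theta\,\mathbb E|M_{T\wedge n}|+C\,\frac{x^2+L_n^{2/p}}n .$$
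Here $\mathbb E|M_{T\wedge n}|\le\mathbb E|M_T|\le K$, because $|M|$ is a submartingale. Also $x^2\le K\sqrt n$. Hence $L_n\le CK\sqrt n+CL_n^{2/p}$, and (1) gives the first bound.

For the second bound, let $R=|x|+K^{2/p}\ge1$. For $r\ge R$ take $n=\lceil r^p\rceil$. By Markov's inequality, Lemma 1 and the first bound,
$$\mathbb P(|X_T|>r)\le\mathbb P(T>n)+\mathbb P(|X_{T\wedge n}|>r)\le\frac{L_n}n+C\,\frac{|x|^p+L_n}{r^p}\le C\,\frac{|x|^p+Kr^{p/2}}{r^p}.$$
The right side is at most $C(R/r)^{p/2}$. Since $p>2$, integration over $r\ge R$ gives $\mathbb E|X_T|\le CR$. ∎

**Proof of (i).** Take $T=\tau\wedge n$ in Lemma 3. By the definition of $\tau$ we have $S_{T-1}\ge-y^+$, so
$$M_T=S_{T-1}+(1+\rho)X_T-\rho x\ \ge\ -y^+-C|X_T|-C|x| .$$
Since $\mathbb EM_T=0$, we have $\mathbb E|M_T|=2\,\mathbb EM_T^-$. The second bound of Lemma 3 therefore gives
$$K\le C(1+|x|+y^+)+CK^{2/p}.$$
By (1), $K\le C(1+|x|+y^+)$, uniformly in $n$. The first bound of Lemma 3 now gives
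$$n\,\mathbb P(\tau>n)\le\mathbb E(\tau\wedge n)\le C(1+|x|+y^+)\sqrt n .\tag{2}$$
In particular $\tau<\infty$ almost surely. Letting $n\to\infty$ in the bounds for $\mathbb E|M_T|$ and $\mathbb E|X_T|$, Fatou's lemma gives
$$\mathbb E|M_\tau|\le C(1+|x|+y^+),\qquad \mathbb E|X_\tau|\le C\big(1+|x|+(y^+)^{2/p}\big).\tag{3}$$
This proves (i). ∎

From now on $x,y$ are fixed, and $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$. Put
$$z=y+\rho x,\qquad Z_n=z+M_n=Y_n+\rho X_n ,$$
so that $V(x,y)=z-\mathbb EZ_\tau$.

By (2), $D_{\tau\wedge n}=O(\sqrt n)$. Hölder's inequality and Lemma 1 then show that
$$\mathbb E\big[|Z_n-Y_n|;\tau>n\big]\le C\,D_{\tau\wedge n}^{1/p}\;\mathbb P(\tau>n)^{1-1/p}=O(n^{1/p-1/2})\to0 .\tag{4}$$

**Proof of (ii).** By optional stopping and dominated convergence,
$$\mathbb E[Z_n;\tau>n]=z-\mathbb E[Z_\tau;\tau\le n]\to V(x,y).$$
By (4), $V(x,y)=\lim_n\mathbb E[Y_n;\tau>n]$. The variable $Y_n\mathbf 1_{\{\tau>n\}}$ is non-negative and non-decreasing in $y$, so the same is true of $V$.

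Since $\mathbb EM_1=0$, the Markov property at time $1$ gives
$$V(x,y)=-\mathbb E[M_\tau-M_1;\tau>1]=\mathbb E[V(X_1,Y_1);\tau>1].$$

Finally, if $y\ge0$ then $X_\tau\le Y_\tau\le0$. Hence
$$|V(x,y)-y|=\big|\rho x-\mathbb E(Y_\tau+\rho X_\tau)\big|\le C(|x|+\mathbb E|X_\tau|),$$
and (3) finishes the proof. ∎

## 4. The limit theorem

**Proof of (iii).** Apply Lemma 2 with $T=\tau\wedge n$. Since $D_T=O(\sqrt n)$, the error is $O(n^{1/p-1})=o(\theta)$. Thus, for every test function $f$,
$$\mathbb E[f(\theta Z_n);\tau>n]+\mathbb E[u(\tau/n,\theta Z_\tau);\tau\le n]=u(0,\theta z)+o(\theta).$$
We treat the three terms in turn.

- By (4), replacing $Z_n$ by $Y_n$ changes the first term by $o(\theta)$.
- For the second term, almost surely
$$\theta^{-1}\big(u(\tau/n,\theta Z_\tau)-u(\tau/n,0)\big)\mathbf 1_{\{\tau\le n\}}\to u_w(0,0)\,Z_\tau .$$
The left side is dominated by $C|Z_\tau|$, which is integrable by (3).
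- Finally, $u(0,\theta z)=u(0,0)+\theta z\,u_w(0,0)+o(\theta)$.

Since $z-\mathbb EZ_\tau=V(x,y)$ and $u_w(0,0)=\mathbb Ef'(N)$, we obtain
$$\mathbb E[f(\theta Y_n);\tau>n]=\theta\,V(x,y)\,\mathbb Ef'(N)+u(0,0)-\mathbb E[u(\tau/n,0);\tau\le n]+o(\theta).\tag{5}$$
Write $\kappa=\sqrt{2/\pi}\,V(x,y)$, and define measures on $(0,\infty)$ by
$$\mu_n(\cdot)=\theta^{-1}\,\mathbb P(\theta Y_n\in\cdot\,,\ \tau>n).$$
By (2), their total masses are bounded by some $B=B(x,y)$. We must show that $\mu_n(t,\infty)\to\kappa e^{-t^2/2}$ for every $t\ge0$.

*The case $t>0$.* If $f$ is odd, then $u(s,0)=0$ for all $s$. So (5) and an integration by parts give
$$\int f\,d\mu_n\to V(x,y)\,\mathbb Ef'(N)=\kappa\int_0^\infty f(w)\,we^{-w^2/2}\,dw .$$
For $0<\varepsilon<t$ choose odd test functions $f_\pm$ such that, on $(0,\infty)$, we have $0\le f_-\le\mathbf 1_{(t,\infty)}\le f_+\le1$, with $f_-=f_+$ outside $(t-\varepsilon,t+\varepsilon)$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\mu_n(t,\infty)\to\kappa e^{-t^2/2}$.

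*The case $t=0$.* Take $f(w)=e^{-w^2/(2\varepsilon^2)}$. Then $\mathbb Ef'(N)=0$, and
$$u(s,0)=\frac{\varepsilon}{\sqrt{\varepsilon^2+1-s}}\ \ge\ u(0,0),\qquad u(0,0)\le\varepsilon .$$
So the right side of (5) is at most $\varepsilon\,\mathbb P(\tau>n)+o(\theta)$. Since $f\ge e^{-1/2}$ on $(0,\varepsilon]$, it follows that
$$\limsup_n\mu_n(0,\varepsilon]\le e^{1/2}B\varepsilon .$$
We already know that $\mu_n(\varepsilon,\infty)\to\kappa e^{-\varepsilon^2/2}$. Letting $\varepsilon\to0$ gives $\mu_n(0,\infty)\to\kappa$. ∎

## 5. Positivity

**Proof of (iv).** Iterating the harmonicity gives $V(x,y)=\mathbb E[V(X_n,Y_n);\tau>n]$ for all $n\ge1$. Since $V\ge0$, it suffices to find $n$ such that
$$\mathbb P\big(V(X_n,Y_n)>0,\ \tau>n\big)>0.\tag{6}$$

*Suppose $y>0$ and (P1) holds.* Then $X_\tau<0$ and $\rho\ge0$, so $Z_\tau\le0$. Hence $V(x,y)\ge y+\rho x$, for every $x$ and every $y>0$. By (P1), the event $\{X_1>-y/(1+\rho)\}$ has positive probability. On this event $Y_1>0$ and $V(X_1,Y_1)\ge y+(1+\rho)X_1>0$. This is (6) with $n=1$.

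*Suppose $y>0$ and (P2) holds.* By (ii), $V(x',y')\ge y'/2-C(1+|x'|)$ for all $x'$ and all $y'\ge0$. So, for $c$ large enough, $V(x',y')>0$ whenever $y'\ge c(1+|x'|^{p_0})$. Now (P2) gives (6).

*Suppose $y\le0$ and $\mathbb P(\tau>1)>0$.* On $\{\tau>1\}$ we have $Y_1>0$, so $V(X_1,Y_1)>0$ by the previous cases. This is (6) with $n=1$. ∎

## References

These works are cited for credit and comparison. None of their results is used in the proof.

[DSW] D. Denisov, A. Sakhanenko, V. Wachtel, *First-passage times for random walks with nonidentically distributed increments*, Ann. Probab. 46 (2018), 3313–3350.

[DTW] D. Denisov, A. Tarasov, V. Wachtel, *Berry–Esseen inequality for random walks conditioned to stay positive*, arXiv:2412.08502.

[DW1] D. Denisov, V. Wachtel, *Random walks in cones*, Ann. Probab. 43 (2015), 992–1044.

[DW2] D. Denisov, V. Wachtel, *Fluctuations of discrete-time random walks*, arXiv:2602.18081 (2026).

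[DZ] D. Denisov, K. Zhang, *Markov chains in the domain of attraction of Brownian motion in cones*, arXiv:2309.16311.

[G] M. I. Gordin, *The central limit theorem for stationary processes*, Soviet Math. Dokl. 10 (1969), 1174–1176.

[GLL1] I. Grama, R. Lauvergnat, É. Le Page, *Limit theorems for affine Markov walks conditioned to stay positive*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018); arXiv:1601.02991.

[GLL2] I. Grama, R. Lauvergnat, É. Le Page, *Limit theorems for Markov walks conditioned to stay positive under a spectral gap assumption*, Ann. Probab. 46 (2018); arXiv:1607.07757.

[Le] E. Lenglart, *Relation de domination entre deux processus*, Ann. Inst. H. Poincaré B 13 (1977), 171–179.

[Li] J. W. Lindeberg, *Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung*, Math. Z. 15 (1922), 211–225.

[N] A. A. Novikov, *Martingales, Tauberian theorem, and strategies of gambling*, Teor. Veroyatnost. i Primenen. 41 (1996), 810–826.

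[PSV] G. C. Papanicolaou, D. Stroock, S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Univ. Math. Series III, 1977.
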